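\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\mld}{\operatorname{Mould}}
\newcommand{\NCP}{\operatorname{NCP}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Non-crossing plants and flips of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A short proof is given of Chapoton's theorem that non-crossing
  plants form a suboperad of the Dendriform operad, presented by three
  generators and four relations. The expressions of a plant in the
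  generators are identified with the triangulations that contain it,
  and the four relations with the flip of a diagonal. The embedding of
  the Dendriform operad in the anticyclic operad of moulds is also
  reproved.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article gives a direct proof of the main result of \cite{moules}.
Chapoton defined there an anticyclic operad $\mld$ of rational
functions, which contains Loday's operad $\dend$. He showed that the
two dendriform products and their sum generate an operad in sets whose
elements are certain configurations of diagonals in a polygon, the
non-crossing plants, and that four quadratic relations suffice to
present it. Up to signs, this is also the closure of the dendriform
products under the anticyclic structure.

The original proof divides plants into three kinds, uses this recursive
description to find a vertex where a generator can be peeled off, and
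checks in one ``far'' case and four ``near'' cases that the choice of
this vertex is irrelevant. Stability of plants under composition is a
separate verification. The operad was later recovered inside larger
ones: that of red and white trees by Chapoton, Hivert and Novelli
\cite{CHN}, that of bicoloured non-crossing configurations by Chapoton
and Giraudo \cite{CG}, and those of non-crossing cliques by Giraudo
\cite{cliques}. These works obtain their presentations by rewriting
techniques.

The argument proposed here is the following. A monomial in the three
generators is a triangulation in which every triangle points to one of
its sides. Counting the arrows shows that its value is a plant.
Conversely, on any triangulation containing a given plant, there is
exactly one way to place the arrows. The four relations express the
flip of a diagonal, and flips connect the triangulations of a polygon.
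This yields stability, generation and the presentation together. No
recursive description of plants, confluence check or generating series
is needed.

The closest earlier statement that we know is a note in
\cite[\S 3.2]{CHN}, about a larger operad with four generators:
distinct equivalent monomials have distinct shapes, and these shapes
form a Tamari interval. It is deduced there from a confluence analysis
involving sixteen pentagons. Here the corresponding fact is read
directly on the plant, and the presentation is its consequence.
Composition by gluing polygons comes from \cite{moules}, and cutting a
configuration into regions is the idea behind the bubbles of \cite{CG}.
The duality between binary trees and triangulations and the
connectedness under flips are classical.

The proof is in \S\ref{sets}. In order that no result of \cite{moules}
be assumed, \S\ref{mould} and \S\ref{dend} first give brief proofs that
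$\mld$ is an anticyclic operad and that $\dend$ embeds in it.

\smallskip

MSC 2020: 18M65, 18M80, 05C05

\section{Notations and definitions}

All operads are non-symmetric and have a unit $\one$, which belongs to
every suboperad. An \textit{anticyclic} structure on a linear operad is
a linear map $\tau$ in each degree $n$, with
$\tau^{n+1}=\mathrm{Id}$ and $\tau(\one)=-\one$, such that
\begin{equation}
  \label{anti}
  \tau(f\circ_i g)=\tau(f)\circ_{i-1}g\quad(i\geq 2),\qquad
  \tau(f\circ_1 g)=-\tau(g)\circ_n\tau(f),
\end{equation}
for $g$ of degree $n$.

Let $O_n$ be a convex polygon with vertices $0,1,\dots,n$ in clockwise
order; $O_1$ is a segment. A \textit{diagonal} is a segment $ab$
between two vertices $a<b$. It is either a \textit{side} or an
\textit{inner} diagonal. The side $0n$ is the \textit{base}. The
\textit{edges} of a triangulation are all the sides of its triangles.
To \textit{flip} an inner edge is to replace it by the other diagonal
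of the quadrilateral formed by its two triangles.

Attach a variable $x_a$ to each vertex $a$, and set
\begin{equation}
  u_i=x_i-x_{i-1},\qquad u_{i\dots j}=u_i+\dots+u_j,\qquad
  [ab]=x_b-x_a=u_{a+1\dots b}.
\end{equation}
This change of variables is familiar from Ecalle's swap of moulds.

\section{The Mould operad}
\label{mould}

Let $\mld(n)=\mathbb{Q}(u_1,\dots,u_n)$. Write
$f\langle x_0,\dots,x_n\rangle$ for $f\in\mld(n)$ seen as a function of
the $x_a$. If $A$ is a polygon with vertices $a_0<\dots<a_n$, let
$f_A=f\langle x_{a_0},\dots,x_{a_n}\rangle$.

Take $f\in\mld(m)$, $g\in\mld(n)$ and $1\leq i\leq m$. The diagonal $e$
from $i-1$ to $i+n-1$ cuts $O_{m+n-1}$ into a polygon $B$ with vertices
$i-1,\dots,i+n-1$ and a polygon $A$ containing the base. Either may be
reduced to $e$. The definitions of \cite{moules} read
\begin{equation}
  \label{compo}
  f\circ_i g=[e]\,f_A\,g_B,\qquad \one=1/u_1,\qquad
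  \tau(f)=f\langle x_m,x_0,\dots,x_{m-1}\rangle.
\end{equation}

\begin{proposition}
  These formulas make $\mld$ an anticyclic operad.
\end{proposition}

\begin{proof}
  The unit axioms hold because $\one_e=1/[e]$. In each associativity
  axiom, the two members equal $[e][e']f_Ag_Bh_C$ for the same
  dissection of a polygon into $A,B,C$ along two diagonals $e,e'$.

  The map $\tau$ lowers the indices of the $x_a$ cyclically by one.
  This gives $\tau^{n+1}=\mathrm{Id}$, $\tau(\one)=-\one$ and the first
  identity of (\ref{anti}). With $p=m+n-1$, the two members of the
  second one are
  \[
    (x_{n-1}-x_p)\,f\langle x_p,x_{n-1},\dots,x_{p-1}\rangle\,
    g\langle x_p,x_0,\dots,x_{n-1}\rangle.
  \]
\end{proof}

We shall use three elements of $\mld(2)$:
\begin{equation}
  L=\frac{1}{u_1u_{1\dots2}},\qquad R=\frac{1}{u_2u_{1\dots2}},\qquad
  M=L+R=\frac{1}{u_1u_2}.
\end{equation}
By (\ref{compo}), they satisfy $\tau(L)=R$, $\tau(R)=-M$ and
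\begin{align}
  \label{r1} R\circ_1R&=R\circ_2M,\\
  \label{r2} R\circ_1L&=L\circ_2R,\\
  \label{r3} L\circ_1M&=L\circ_2L,\\
  \label{r4} M\circ_1M&=M\circ_2M.
\end{align}
The common value in each line is $[s]/(u_1u_2u_3u_{1\dots3})$, where
$s$ is successively the side $01$, $12$, $23$, $03$ of $O_3$.

\section{The Dendriform operad}
\label{dend}

The linear operad $\dend$ has two binary generators $\succ$ and
$\prec$. Its relations are (\ref{r1})--(\ref{r3}), with $\succ$,
$\prec$ and their sum in place of $L$, $R$ and $M$. We recall two
standard facts. First, $\dend$ is anticyclic, with
$\tau({\succ})={\prec}$ and $\tau({\prec})=-({\succ}+{\prec})$
\cite{anticyclic}. Second, $\dend(n)$ has a basis indexed by planar
binary trees with $n$ inner vertices, in which the tree with left and
right subtrees $l$ and $r$ is $l\vee r=l\succ(\one\prec r)$, trivial
subtrees being omitted \cite{dialgebras}.

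\begin{proposition}
  \label{embed}
  Sending $\succ$ to $L$ and $\prec$ to $R$ defines an injective
  morphism of anticyclic operads $\psi:\dend\to\mld$.
\end{proposition}

\begin{proof}
  The morphism exists by (\ref{r1})--(\ref{r3}). It commutes with
  $\tau$ on the generators, hence everywhere by (\ref{anti}). Give the
  trivial tree the image $1$. If $l$ and $r$ have $k-1$ and $n-k$ inner
  vertices, (\ref{compo}) gives
  \begin{equation}
    \label{root}
    u_{1\dots n}\,\psi(l\vee r)=
    \psi(l)(u_1,\dots,u_{k-1})\;\psi(r)(u_{k+1},\dots,u_n).
  \end{equation}
  So the image of a non-trivial tree is the inverse of a polynomial
  divisible by the sum of its variables. It tends to $0$ when any one
  of them tends to infinity.

  Consider a linear relation between the images of trees of degree $n$.
  Multiply it by $u_{1\dots n}$ and group the terms (\ref{root})
  according to $k$, to get $G_1+\dots+G_n=0$. As $u_k\to\infty$, the
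  term $G_k$ stays constant and all the others tend to $0$. Thus
  $G_k=0$ for each $k$. By induction on $n$, the $\psi(l)$ and the
  $\psi(r)$ in $G_k$ form two linearly independent families. They
  involve disjoint sets of variables, so their products are independent
  and the relation is trivial.
\end{proof}

\begin{remark}\rm
  Injectivity is proved in \cite{moules} by iterated residues. An
  equivalent form of (\ref{root}) is in \cite{derivation}, where Loday
  indicates, without details, that independence follows by induction.
\end{remark}

\section{The suboperad of non-crossing plants}
\label{sets}

\subsection{Combinatorics of plants and triangulations}

Let $n\geq2$. A \textit{configuration} in $O_n$ is a pair $(D,N)$ of
disjoint sets of diagonals, called denominators and numerators, such
that no two elements of $D\cup N$ cross and no side is in $N$.
Following \cite{moules}, it is a \textit{non-crossing plant} if
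\begin{itemize}
\item[(a)] the graph $D$ connects all the vertices of $O_n$,
\item[(b)] each numerator lies in a bounded face of the plane graph
  $D$, and each bounded face contains exactly one numerator.
\end{itemize}
The ``closed cycles'' of \cite{moules} are the boundaries of these
faces, see Remark \ref{cycles}.

The denominators of a configuration cut $O_n$ into convex polygons,
which we call \textit{rooms}. A side of a room is \textit{missing} if
it is not in $D$; it is then a side of $O_n$. A \textit{door} of a room
is either a missing side of this room or a numerator inside it.

\begin{lemma}
  \label{door}
  A configuration is a plant if and only if each room has exactly one
  door.
\end{lemma}

\begin{proof}
  The bounded faces of $D$ are the rooms with no missing side. So (b)
  says that these rooms contain one numerator and the others none. It
  remains to see that (a) holds exactly when no room has two missing
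  sides.

  If a room has two, the segment between their midpoints separates the
  vertices of $O_n$ and avoids $D$, so (a) fails. If no room has two,
  the ends of each side of $O_n$ are joined in $D$, either by this side
  or by the rest of the boundary of its room, so (a) holds.
\end{proof}

A \textit{pointed triangulation} $t$ is a triangulation of $O_n$ in
which every triangle carries an arrow pointing to one of its three
sides. Each edge $e$ receives a number $\alpha(e)\in\{0,1,2\}$ of
arrows. Let $P(t)$ be the configuration whose denominators are the
edges with no arrow and whose numerators are the edges with two arrows.

\begin{lemma}
  \label{fibre}
  The configuration $P(t)$ is a plant. Conversely, given a plant
  $P=(D,N)$, every triangulation containing $D\cup N$ can be pointed in
  exactly one way so that $P(t)=P$.
\end{lemma}

\begin{proof}
  A room of $P(t)$ made of $k$ triangles contains $k$ arrows. It has
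  $k-1$ edges in its interior, and each of them receives at least one
  arrow. Exactly one arrow is left over. It either goes to a side of
  the room, which is then missing, or is the second arrow on an
  interior edge, which is then a numerator. So the room has exactly one
  door, and Lemma \ref{door} applies.

  For the converse, we need $\alpha=0$ on $D$, $\alpha=2$ on $N$ and
  $\alpha=1$ on the other edges. The triangles in a room of $P$ form a
  tree under adjacency. Let the one or two triangles that have the door
  as a side point to it, and let every other triangle point to its side
  that leads towards the door in this tree. This gives the required
  values of $\alpha$. It is the only solution: the arrows at the door
  are forced, and, moving away from the door, each triangle must supply
  the arrow on the edge through which it is entered, because the
  previous triangle points elsewhere.
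\end{proof}

The last lemma is classical.

\begin{lemma}
  \label{flip}
  Two triangulations of $O_n$ containing a set $S$ of diagonals are
  related by flips of edges that are not in $S$.
\end{lemma}

\begin{proof}
  Work separately in each polygon cut out by $S$, and fix a vertex $v$
  of this polygon. Unless all its triangles contain $v$, some triangle
  at $v$ has its opposite side in the interior of the polygon. Flipping
  this side adds an edge at $v$. So every triangulation leads to the
  fan at $v$.
\end{proof}

\subsection{Generators and relations}

To a plant $(D,N)$ corresponds the function
$\prod_{e\in N}[e]\big/\prod_{e\in D}[e]$. The linear forms $[e]$ are
pairwise non-proportional, so this function determines the plant, and
we identify the two. Let $\NCP(n)\subset\mld(n)$ be the set of plants
in $O_n$, with $\NCP(1)=\{\one\}$. The following is Theorem 5.3 in the
arXiv version of \cite{moules}.

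\begin{theorem}
  \label{main}
  The sets $\NCP(n)$ form a suboperad in sets of $\mld$, contained in
  $\psi(\dend)$. It is presented by the generators $L,R,M$ and the
  relations {\rm(\ref{r1})--(\ref{r4})}.
\end{theorem}

\begin{proof}
  A monomial of degree $n\geq2$ in the free operad on the symbols
  $L,R,M$ is a planar binary tree with $n$ leaves and labelled inner
  vertices. Dually, it is a triangulation of $O_n$ with labelled
  triangles, and composition is gluing. In a triangle with vertices
  $a<b<c$, draw the label $R$, $L$ or $M$ as an arrow to $ab$, $bc$ or
  $ac$ respectively. Monomials are now pointed triangulations.

  The value of a generator in $\mld$ is the inverse of the product of
  the two sides to which it does not point. By (\ref{compo}), the value
  of a monomial $t$ is the product of the values of its triangles and
  of one factor $[e]$ for each inner edge. This is
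  \begin{equation}
    \prod_{e\text{ edge of }t}[e]^{\alpha(e)-1}=P(t).
  \end{equation}
  Any set of non-crossing diagonals extends to a triangulation. By
  Lemma \ref{fibre}, the values of monomials are therefore exactly the
  plants. So $\NCP$ is the suboperad in sets generated by $L$, $R$ and
  $M=L+R$, and it lies in $\psi(\dend)$.

  The relations hold in $\mld$. We have to show that they connect any
  two monomials $t$ and $t'$ with the same value $(D,N)$. Let $e$ be an
  inner edge of $t$ outside $D\cup N$, so that $\alpha(e)=1$. In the
  quadrilateral around $e$, one triangle points to $e$ and the other to
  a side $s$. Number the vertices of this quadrilateral $0,1,2,3$ in
  increasing order. The submonomial that it carries is determined by
  $e$ and $s$:
  \[
    \begin{array}{c|cccc}
           & s=01      & s=12      & s=23      & s=03\\ \hline
      e=02 & R\circ_1R & R\circ_1L & L\circ_1M & M\circ_1M\\
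      e=13 & R\circ_2M & L\circ_2R & L\circ_2L & M\circ_2M
    \end{array}
  \]
  The columns are the relations (\ref{r1})--(\ref{r4}), see Fig.\
  \ref{figflip}. Thus any inner edge outside $D\cup N$ can be flipped
  by applying a relation, which does not change the value. By Lemma
  \ref{flip}, the relations transform $t$ into a monomial with the same
  triangulation and the same value as $t'$. By the uniqueness in Lemma
  \ref{fibre}, this monomial is $t'$.
\end{proof}

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[scale=0.9]
      \draw (0,2) node[left]{$1$} -- (0,0) node[left]{$0$}
         -- (2,0) node[right]{$3$} -- (2,2) node[right]{$2$};
      \draw[dotted] (0,2) -- node[above]{$s$} (2,2);
      \draw[dotted] (0,0) -- (2,2);
      \draw[->,thick] (0.6,1.3) -- (0.6,1.9);
      \draw[->,thick] (1.5,0.5) -- (1.08,0.92);
      \node at (3.5,1) {$=$};
      \begin{scope}[xshift=5cm]
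        \draw (0,2) node[left]{$1$} -- (0,0) node[left]{$0$}
           -- (2,0) node[right]{$3$} -- (2,2) node[right]{$2$};
        \draw[dotted] (0,2) -- node[above]{$s$} (2,2);
        \draw[dotted] (0,2) -- (2,0);
        \draw[->,thick] (1.4,1.3) -- (1.4,1.9);
        \draw[->,thick] (0.5,0.5) -- (0.92,0.92);
      \end{scope}
    \end{tikzpicture}
    \caption{the relation $R\circ_1L=L\circ_2R$; the other three are
      its rotations}
    \label{figflip}
  \end{center}
\end{figure}

\begin{corollary}
  The map $\psi$ identifies the smallest suboperad in sets of $\dend$
  that contains $\succ$ and $\prec$ and is stable under $\tau$ with the
  set $\pm\NCP$ of plants and their opposites.
\end{corollary}

\begin{proof}
  By Proposition \ref{embed}, we may work in $\mld$. The set $\pm\NCP$
  is stable under composition by Theorem \ref{main}. It is stable under
  $\tau$, which rotates a plant up to sign. Conversely, a $\tau$-stable
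  suboperad contains $-\one=\tau(\one)$, hence the opposite
  $(-\one)\circ_1f$ of each of its elements $f$. If it contains $L$ and
  $R$, it contains $M=-\tau(R)$, and so all of $\pm\NCP$.
\end{proof}

\begin{remark}\rm
  Lemma \ref{fibre} also counts the monomials with a given value
  $(D,N)$. Their number is the product, over the polygons cut out by
  $D\cup N$, of the Catalan numbers that count their triangulations.
  For $n=4$, there are $5$ plants with five expressions, $35$ with two
  and $40$ with one. This accounts for the $80$ plants and the
  $135=5\cdot3^3$ monomials.
\end{remark}

\begin{remark}\rm
  \label{cycles}
  Condition (b) is worded in \cite{moules} in terms of closed cycles of
  denominators. These have to be understood as boundaries of faces, as
  they are in the recursive description and the enumeration given
  there. Indeed, $K=L\circ_2M$ is a quadrilateral around one numerator,
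  and in $K\circ_1K$ the boundary of the hexagon is a cycle of
  denominators around two numerators, one in each of two faces.
\end{remark}

\end{document}
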